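\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\breg}{D_\phi}
\newcommand{\nn}{\mathrm{nn}_q}
\newcommand{\rep}{\mathrm{rep}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{Approximate Bregman near neighbors made simple:\\ Searching in the right coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Bregman divergences} compare histograms, spectra and other data for which
Euclidean distance is a poor fit, but they are not metrics. Abdullah, Moeller and
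Venkatasubramanian gave two algorithms for $(1+\eps)$-\emph{approximate nearest
neighbor} (ANN) search under decomposable Bregman divergences in fixed dimension
$d$. Their analysis builds packing bounds and ring-trees from a reverse triangle
inequality and a domain-dependent parameter $\mu$. We give short proofs of both
results, with better bounds.

Our first algorithm is an ordinary range tree, searched in coordinates that
depend on the query. It uses $O(n\log^{d-1}n)$ space and
$O((\log n+\eps^{-d})\log^d n)$ query time. For Bregman divergences it needs
neither $\mu$ nor a bounded domain, which answers a question of those authors in
the decomposable case. It also covers their generic $\mu$-defective distances.
Our second algorithm uses $O(n)$ space and $O(\log n+\eps^{-d})$ query time when
the curvature ratio $c_0$ is bounded. It is a Euclidean search that consults the
divergence only in its last step.
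\end{abstract}

\section{Introduction}

Nearest neighbor search is well understood in low-dimensional Euclidean space.
Much data, however, is compared by a \emph{Bregman divergence}~\cite{bregman},
such as the Kullback-Leibler divergence or the Itakura-Saito distance. These can
violate both symmetry and the triangle inequality, so the usual analyses do not
apply as they stand.

The first approximation guarantees in this setting are due to Abdullah, Moeller
and Venkatasubramanian~\cite{amv}. For $n$ points in a bounded domain in
$\reals^d$ and a decomposable divergence, symmetrized or not, they prove two
results.
\begin{enumerate}
\item With $O(n\log^{d-1}n)$ space, a $(1+\eps)$-ANN can be found in time
$(\mu\log n/\eps)^{O(d)}$. This extends to any symmetric decomposable distance
that is $\mu$-defective and satisfies a reverse triangle inequality.
\item With $O(n)$ space and $O(n\log n)$ preprocessing, the time is
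$O(\log n+\eps^{-d})$. The constant depends on $d$, on $\mu$, and on a parameter
$c_0$ that measures how much the second derivatives of the generator vary.
\end{enumerate}

We reprove these as Theorems~\ref{thm:first} and~\ref{thm:second}. The two proofs
are independent, and each treats the left-sided, right-sided and symmetrized
problems together. Both algorithms are deterministic and take $\eps$ at query
time. The only result we use without proof is the textbook range tree,
which~\cite{amv} also needs.

\subsection{Overview of Techniques}

The strategy of~\cite{amv} is to rebuild Euclidean search inside Bregman
geometry. This calls for a proof that $\mu$ is finite, covering lemmas for
Bregman balls, randomized ring separators with duplicated points, numerical
bisection of intervals, and a second pass through the argument for asymmetric
divergences. We avoid all of these steps by choosing coordinates in which a
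standard data structure already works.

\paragraph{Coordinates that depend on the query.}
Given a query $q$, replace the $i$-th coordinate of each data point by its signed
one-dimensional distance to $q_i$. The divergence to $q$ becomes \emph{exactly}
the squared norm of the new point. This map is nonlinear and is unknown during
preprocessing. But it preserves the order along each axis, and a range tree
depends on nothing else. One range tree therefore serves every query, and what
remains is to find a point of nearly minimum norm by probing a grid.

\paragraph{Coordinates that do not.}
When $c_0$ is bounded, a fixed rescaling makes the divergence comparable to
squared Euclidean distance. One gradient estimate then shows that a cluster which
looks small from $q$ can be replaced by any of its points. Finding such clusters
is a Euclidean task, and shifted quadtrees solve it.

\section{Related Work}

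Abdelkader, Arya, da Fonseca and Mount~\cite{aafm} give the closest later result.
For $\tau$-admissible divergences, which need not be decomposable, they obtain
$O(\log(n/\eps))$ query time with $O(n\eps^{-d/2}\log(1/\eps))$ space, times a
factor $\tau^d$. They use convexification and approximate ray shooting, and leave
efficient construction open. Our Lemma~\ref{lem:euclid} is an elementary relative
of their Lemmas~5.1 and~5.2, and the comparison with a quadratic distance is the
similarity condition of Ackermann and Bl\"omer~\cite{ab}. Pham and
Wagner~\cite{pw} prove that Kd-tree pruning is correct for Bregman divergences,
and point out that one tree serves all decomposable ones. Abdullah and
Venkatasubramanian~\cite{av} show that asymmetry is a real obstacle for
non-adaptive data structures when $d\gg\log n$. This does not conflict with our
bounds, which are exponential in $d$.

Our Euclidean tools are known. Kapoor and Smid~\cite{ks} used range trees to find
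$\ell_\infty$ nearest neighbors and from these approximate Euclidean ones. Our
first algorithm has that outline, and what we add is the query-dependent change
of coordinates. The shifting lemma is Chan's~\cite[Lemma~3.3]{chan98}. Its use
with the Z-order to get a rough near neighbor is due to Liao, Lopez and
Leutenegger~\cite{lll} and Chan~\cite{chan02}; see also~\cite{chj}. Our rule for
opening a cell is that of Barnes and Hut~\cite{bh}. Har-Peled's book~\cite{book}
covers compressed quadtrees. The plan of refining a rough estimate is also the
plan of~\cite{amv}.

\section{Definitions}

Let $M=\prod_{i=1}^d M_i$ be a product of intervals. A \emph{distance} is a
nonnegative function $D(x,y)$ that vanishes exactly when $x=y$. We are given a
set $P\subset M$ of $n$ points, and later a query $q\in M$ and $0<\eps\le1$. Let
$\nn\in P$ minimize $D(\cdot,q)$. A point $p\in P$ is a \emph{$(1+\eps)$-ANN} if
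$D(p,q)\le(1+\eps)D(\nn,q)$. We write $\|\cdot\|$ for the Euclidean norm.

\begin{defn}[Decomposability]
A distance $D$ is \emph{$\kappa$-decomposable} if there are distances $D_i$ on
$M_i$ such that
\begin{equation}\label{eq:decomp}
\max_i D_i(x_i,y_i)\le D(x,y)\le\kappa\max_i D_i(x_i,y_i).
\end{equation}
\end{defn}

The generic distances of~\cite{amv} have the form $g(\sum_i f(x_i,y_i))$ with $f$
and $g$ monotone, and their boxes of side $\ell$ have diameter $d^{O(1)}\ell$.
They satisfy~\eqref{eq:decomp} with $D_i=g\circ f$ and $\kappa=d^{O(1)}$.

\begin{defn}[Monotonicity and the reverse triangle inequality]
$D$ is \emph{monotonic} if $D_i(b,c)\le D_i(a,c)$ for every $i$ whenever $b$ lies
between $a$ and $c$. It satisfies the \emph{reverse triangle inequality} (RTI) if
the stronger bound $D_i(a,b)+D_i(b,c)\le D_i(a,c)$ holds for all such triples.
\end{defn}

\begin{defn}[$\mu$-defectiveness]
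For $\mu\ge1$, $D$ is \emph{$\mu$-defective} if $|D(x,q)-D(y,q)|\le\mu D(x,y)$
for all $x,y,q\in M$.
\end{defn}

\paragraph{Bregman Divergences.}
Let $\phi(x)=\sum_i\phi_i(x_i)$, with each $\phi_i$ strictly convex and
differentiable on $M_i$, and let
\[
\breg(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle .
\]
Throughout, $F(x,y)$ stands for any one of $\breg(x,y)$, $\breg(y,x)$ and their
average. In each case $F(x,y)=\sum_iF_i(x_i,y_i)$, where $F_i$ is the
corresponding divergence of $\phi_i$. A $(1+\eps)$-ANN under $F$ is also one
under $\sqrt F$. Conversely, a $(1+\eps/3)$-ANN under $\sqrt F$ is a
$(1+\eps)$-ANN under $F$. So we may use whichever is convenient.

\paragraph{Computation model.}
We work on a real RAM where a one-dimensional distance is evaluated in $O(1)$
time, and $D$ in $O(d)$ time. We never need to invert a distance. Only in
Section~\ref{sec:log} do we also read binary digits, and locate the first digit
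where two numbers differ, in constant time. This is the customary model for the
compressed quadtrees on which the second algorithm of~\cite{amv} also rests;
see~\cite{book,realram}.

\section{Properties of Bregman Divergences}

Our first algorithm needs just one fact, which is also noted in~\cite{amv}.

\begin{lemma}\label{lem:mono}
$\sqrt F$ is $\sqrt d$-decomposable and monotonic, with $D_i=\sqrt{F_i}$.
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:decomp} follows from $F=\sum_iF_i$. If $I$ is the interval
between $a$ and $c$, then
\[
D_{\phi_i}(a,c)=\int_I|\phi_i'(t)-\phi_i'(c)|\,dt,\qquad
D_{\phi_i}(c,a)=\int_I|\phi_i'(t)-\phi_i'(a)|\,dt .
\]
As $a$ moves away from $c$ the interval grows, and neither integrand decreases,
because $\phi_i'$ is increasing.
\end{proof}

\section{Computing a rough approximation}\label{sec:rough}

Let $D$ be monotonic and $\kappa$-decomposable. We sort $P$ along each axis and
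store it in a range tree, which has the following guarantee.

\begin{lemma}[Range trees {\cite[Chapter~5]{bcko}}]\label{lem:range}
For fixed $d\ge2$, a set of $n$ points in $\reals^d$ can be preprocessed in
$O(n\log^{d-1}n)$ time and space so that, given an axis-parallel box, we can
return one of the points in it, or report that there is none, in $O(\log^dn)$
time.
\end{lemma}

For $d=1$ the sorted list does the same job. Given a query $q$, define
$u:P\to\reals^d$ by
\[
u_i(p)=\sgn(p_i-q_i)\,D_i(p_i,q_i).
\]
To \emph{probe} a box $B=\prod_iJ_i$ is to return some $p\in P$ with $u(p)\in B$,
or to report that there is none. We never compute all of $u(P)$.

\begin{lemma}\label{lem:probe}
A probe takes $O(\log^dn)$ time.
\end{lemma}

\begin{proof}
By monotonicity, $u_i(p)$ is a nondecreasing function of $p_i$. So the points
with $u_i(p)\in J_i$ are those whose $i$-th coordinate lies in some interval, and
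two binary searches in the $i$-th sorted list find this interval. Pass the
product of the $d$ intervals to the range tree.
\end{proof}

\begin{lemma}\label{lem:rough}
The value $R=\min_{p\in P}\|u(p)\|_\infty$ can be found with $O(d\log n)$ probes.
It satisfies
\[
R\le\|u(\nn)\|_\infty\le D(\nn,q)\le\kappa R .
\]
\end{lemma}

\begin{proof}
$R$ is the least $r$ for which probing $[-r,r]^d$ succeeds, and it is one of the
numbers $|u_i(p)|$. Cutting the $i$-th sorted list at $q_i$, for each $i$,
arranges these numbers in $2d$ monotone sequences. Binary search each sequence
for its least successful entry, and take the minimum. The inequalities follow
from~\eqref{eq:decomp}, which says that
$\|u(p)\|_\infty\le D(p,q)\le\kappa\|u(p)\|_\infty$ for every $p$.
\end{proof}

\section{Computing a $1+\eps$ approximation}\label{sec:fine}

An \emph{$h$-cell} is a box $\prod_i[k_ih,(k_i+1)h)$ with $k\in\ints^d$. We
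consider two cases, and fix a constant $L$ for each:
\begin{enumerate}
\item[(a)] $D=\sqrt F$, with $\kappa=L=\sqrt d$;
\item[(b)] $D$ is $\kappa$-decomposable and $\mu$-defective and satisfies the
RTI, with $L=2\mu\kappa$.
\end{enumerate}
Section~\ref{sec:rough} applies to (a) by Lemma~\ref{lem:mono}, and to (b)
because the RTI implies monotonicity.

\begin{lemma}\label{lem:cell}
If $u(p)$ and $u(p')$ lie in the same $h$-cell, then $|D(p,q)-D(p',q)|\le Lh$.
\end{lemma}

\begin{proof}
In case (a) we have $D(p,q)=\|u(p)\|$, and the cell has diameter $\sqrt d\,h$.

In case (b), $p_i$ and $p_i'$ are either both at least $q_i$ or both less than
$q_i$. Let $z_i$ be the one nearer to $q_i$. For $x\in\{p,p'\}$ the RTI gives
$D_i(x_i,z_i)\le D_i(x_i,q_i)-D_i(z_i,q_i)\le h$. Hence $D(x,z)\le\kappa h$, and
both $D(p,q)$ and $D(p',q)$ are within $\mu\kappa h$ of $D(z,q)$.
\end{proof}

\begin{algorithm}[ht]
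\caption{GridNN$(q,\eps)$}\label{alg:grid}
\begin{algorithmic}
\STATE Compute $R$ by Lemma~\ref{lem:rough}. If $R=0$, then $q\in P$; return it.
\STATE Set $h\gets\eps R/L$ and probe every $h$-cell that meets
$[-\kappa R,\kappa R]^d$.
\RETURN the point found that minimizes $D(\cdot,q)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:first}
With $O(n\log^{d-1}n)$ space, Algorithm~\ref{alg:grid} finds a $(1+\eps)$-ANN in
time $O((d\log n+N)\log^dn)$. Here
\begin{enumerate}
\item[(a)] $N=(4d/\eps)^d$ for $\sqrt F$, for every decomposable Bregman
divergence, bounded domain or not;
\item[(b)] $N=(8\mu\kappa^2/\eps)^d$ for every $\kappa$-decomposable,
$\mu$-defective distance that satisfies the RTI.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rough}, the cell containing $u(\nn)$ is probed. By
Lemma~\ref{lem:cell}, the point $p$ that this probe returns satisfies
\[
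D(p,q)\le D(\nn,q)+\eps R\le(1+\eps)D(\nn,q).
\]
At most $(2\kappa R/h+2)^d\le(4\kappa L/\eps)^d=N$ cells are probed, and
Lemma~\ref{lem:probe} gives the time.
\end{proof}

This contains the first result of~\cite{amv}. Their sharpest explicit bound for
it, which is for the symmetrized $\sqrt F$, is
$O(4^d\eps^{-d}\mu^{3d}d^{d/2}\log^{2d}n)$. Part (a) is within this bound when
$\log n\ge d$, and a linear scan is within it otherwise. Since $\mu$ does not
appear in part (a), it also settles the closing question of~\cite{amv} for
decomposable divergences in fixed dimension.

\section{Logarithmic bounds, with further assumptions}\label{sec:log}

As in~\cite{amv}, assume now that $M$ is bounded, that each $\phi_i''$ is
continuous and positive, and that
\[
c_0=\max_i\sqrt{\sup\phi_i''/\inf\phi_i''}<\infty .
\]
An affine change of variables preserves Bregman divergences, and multiplying
$\phi$ by a positive constant preserves ANNs. Stretch the $i$-th axis by
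$\sqrt{\inf\phi_i''}$, shrink all axes equally, translate, and rescale $\phi$. We
may then assume that
\begin{equation}\label{eq:normal}
M\subset[0,1)^d\qquad\text{and}\qquad 2I\preceq\nabla^2\phi\preceq2c_0^2I .
\end{equation}
We search under $F$ itself, and suppose that $q\notin P$. Put
\[
r=\min_{p\in P}\|p-q\|,\qquad \eta=\frac{\eps}{8c_0^2}.
\]

\subsection{Reduction to Euclidean distance}

\begin{lemma}\label{lem:euclid}
We have $\|\nn-q\|\le c_0r$. Moreover, every $p\in P$ with
$\|p-\nn\|\le\eta\|p-q\|$ is a $(1+\eps)$-ANN.
\end{lemma}

\begin{proof}
Write $f(x)=F(x,q)$ and $\rho=\|\nn-q\|$. The gradients of $\breg(x,q)$ and
$\breg(q,x)$ in $x$ are $\nabla\phi(x)-\nabla\phi(q)$ and $\nabla^2\phi(x)(x-q)$.
So~\eqref{eq:normal} and Taylor's theorem give, for all three choices of $F$,
\[
\|x-q\|^2\le f(x)\le c_0^2\|x-q\|^2,\qquad\|\nabla f(x)\|\le2c_0^2\|x-q\| .
\]
Thus $\rho^2\le f(\nn)\le c_0^2r^2$, which is the first claim. For the second,
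$\|p-q\|\le\rho+\eta\|p-q\|$ and $\eta\le1/2$ give $\|p-q\|\le2\rho$. The segment
from $\nn$ to $p$ therefore has length at most $2\eta\rho$ and stays within
$2\rho$ of $q$. Hence
\[
f(p)-f(\nn)\le4c_0^2\rho\cdot2\eta\rho=\eps\rho^2\le\eps f(\nn).\qedhere
\]
\end{proof}

\subsection{Preprocessing}

Let $m=2d+1$. For $a=0,\dots,d$, the \emph{cells} of the grid $G_a$ are the cubes
\[
\sigma\bigl(z+[0,1)^d\bigr)-\tfrac am(1,\dots,1),\qquad z\in\ints^d,
\]
where the side $\sigma$ is any integer power of two. When $\sigma\ge2$, a single
cell contains all of $M$.

\begin{lemma}[Chan~\cite{chan98}]\label{lem:shift}
If $x,y\in M$ and $\sigma>m\|x-y\|$ is a power of two, then some $G_a$ has a cell
of side $\sigma$ that contains both points.
\end{lemma}

\begin{proof}
We may assume $\sigma\le1$. On each axis, the walls of $G_a$ lie at
$\frac\sigma m(m\ints-a/\sigma)$. These are integer multiples of $\sigma/m$, and
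no two grids share one, because the power of two $1/\sigma$ is invertible modulo
the odd number $m$. The interval between $x_i$ and $y_i$ is shorter than
$\sigma/m$, so each axis separates $x$ from $y$ in at most one grid. There are
$d$ axes and $d+1$ grids.
\end{proof}

For each $a$ we store the \emph{compressed quadtree} $T_a$. Its leaves are the
points of $P$. Its internal nodes are the cells of $G_a$ in which $P$ meets at
least two of the $2^d$ subcells, and nodes are nested by inclusion. There are
fewer than $2n$ nodes, each with at most $2^d$ children. Every node $v$ stores a
point $\rep(v)\in P$ that it contains. We write $\diam(v)$ for its Euclidean
diameter, which is $0$ for a leaf.

\begin{lemma}\label{lem:tree}
$T_a$ can be built in $O(dn\log n)$ time. In $O(d\log n)$ time we can find
\textup{(i)} the smallest cell of $G_a$ containing $q$ and a point of $P$, or
\textup{(ii)} the highest node inside a given cell, if there is one.
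\end{lemma}

\begin{proof}
Starting from the cell of side $2$ that contains $M$, describe a point or a cell
by the word of subcells that leads to it. The letters are read from the binary
digits of the shifted coordinates, so two words can be compared, and the length
of their common prefix found, in $O(d)$ time. Now $T_a$ is the compressed trie of
the words of $P$. Sort these words. The internal nodes are the longest common
prefixes of consecutive words, and one scan with a stack links them. Keep the
nodes in preorder, which is lexicographic order.

For (i), the longest prefix that $q$ shares with a point of $P$ is shared with
its predecessor or successor among the leaves. For (ii), the nodes that extend
the given word are consecutive in preorder, and the highest comes first. Each
task is one binary search.
\end{proof}

The search in (i) also detects whether $q\in P$, in which case we return $q$.

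\subsection{Query handling}

\begin{algorithm}[ht]
\caption{TreeNN$(q,\eps)$}\label{alg:tree}
\begin{algorithmic}
\STATE $s\gets$ the smallest side of a cell, in any grid, containing $q$ and a
point of $P$
\STATE $S\gets$ the least power of two greater than $mc_0\sqrt d\,s$
\FOR{$a=0,\dots,d$}
\STATE Visit the highest node of $T_a$, if any, inside the cell of side $S$ that
contains $q$.
\STATE On visiting a node $v$, \emph{open} it (visit its children) if
$\diam(v)>\eta\|\rep(v)-q\|$.
\ENDFOR
\RETURN the representative of a visited node that minimizes $F(\cdot,q)$
\end{algorithmic}
\end{algorithm}

A cell of side $s$ has diameter $\sqrt d\,s$, so $r\le\sqrt d\,s$.
Lemma~\ref{lem:shift} gives $s\le2mr$. Therefore
\begin{equation}\label{eq:scale}
mc_0r<S\le4m^2c_0\sqrt d\,r .
\end{equation}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:tree} returns a $(1+\eps)$-ANN.
\end{lemma}

\begin{proof}
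By~\eqref{eq:scale} and Lemma~\ref{lem:euclid}, $S>m\|\nn-q\|$. So by
Lemma~\ref{lem:shift}, in some tree the search starts at a node containing $\nn$.
Follow the path from there to the leaf $\nn$, and let $v$ be its first unopened
node; leaves are never opened. Then $v$ is visited, and
$\|\rep(v)-\nn\|\le\diam(v)\le\eta\|\rep(v)-q\|$. Apply Lemma~\ref{lem:euclid}.
\end{proof}

\begin{lemma}\label{lem:count}
In each tree, $O((10/\eta)^d\log(2dc_0))$ nodes are opened.
\end{lemma}

\begin{proof}
The opened nodes are distinct cells inside one cell of side $S$. That cell has
$2^{jd}$ subcells of side $S/2^j$, so at most $2\eta^{-d}$ opened nodes have side
at least $\eta S$.

An opened node of side $\sigma$ has $\sqrt d\,\sigma>\eta r$, so
$\sigma>\eta S/(4m^2dc_0)$ by~\eqref{eq:scale}. Only $O(\log(2dc_0))$ sides below
$\eta S$ are therefore possible. The opened nodes of one side $\sigma$ are
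disjoint, and they lie within distance
$t=2\sqrt d\,\sigma/\eta\ge\sqrt d\,\sigma(1+1/\eta)$ of $q$. A ball of radius
$t$ has volume at most $(2\pi e/d)^{d/2}t^d\le(10\sigma/\eta)^d$, so there are at
most $(10/\eta)^d$ of them.
\end{proof}

\begin{theorem}\label{thm:second}
Let $F$ be a decomposable Bregman divergence, in either direction or symmetrized,
on a bounded domain with parameter $c_0$. With $O(dn)$ space and $O(d^2n\log n)$
preprocessing time, a $(1+\eps)$-ANN can be found in time
\[
O\bigl(d^2\log n+(200c_0^2/\eps)^d\log(2c_0)\bigr).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:correct} gives correctness. Lemma~\ref{lem:tree} gives the
preprocessing time, and shows that $s$ and the starting nodes are found in
$O(d^2\log n)$ time. Opening a node costs $O(d2^d)$, so by Lemma~\ref{lem:count}
the $d+1$ traversals cost $O(d^2(160c_0^2/\eps)^d\log(2dc_0))$. Finally,
$d^2\log(2d)=O((5/4)^d)$.
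\end{proof}

The theorem of~\cite{amv} for asymmetric divergences states the query time
\[
O\Bigl((\mu+1)^dd^{d/2}\log n+\bigl(2c_0^4(\mu+1)\mu^3\sqrt d/\eps\bigr)^d\Bigr).
\]
Theorem~\ref{thm:second} implies this bound uniformly in $d$, since $\mu\ge1$,
$d^2=O(2^d)$, $200^d=O(d^{d/2})$ and $\log(2c_0)=O(c_0)$. The same estimates give
their bound for the symmetrized divergence.

\section{Further work}

For Bregman divergences the two algorithms rest on separate hypotheses. The first
uses decomposability and no curvature bound. The second uses
only~\eqref{eq:normal}, so it also applies to any non-decomposable $\phi$ that
satisfies this condition. It would be interesting to know whether near-linear
space and polylogarithmic query time remain possible when both hypotheses are
dropped.

\end{document}
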